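\documentclass[aps,pre,amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\kk}{\langle k\rangle}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Exact response and supercritical dynamic range of the Greenberg-Hastings cellular automaton on scale-free networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the near-critical response of the excitable Greenberg-Hastings cellular automaton on undirected scale-free networks, with proofs and without any mean-field approximation. For degree exponent $\gamma>3$, $\gamma\neq4$, we obtain the equation relating the average activity $F$, the stimulus rate $r$ and the coupling $p$, including its amplitudes. For $3<\gamma<4$ the Stevens-Hill exponent at criticality is $1/(\gamma-2)$ instead of $1/2$, and the dynamic range is not maximal at the critical point. When the response thresholds approach baseline and saturation, a supercritical coupling gains a number of decibels that depends only on $\gamma$ and diverges as $\gamma\to3$. This gain disappears for $\gamma>4$. With the usual 10\%--90\% thresholds, we prove that criticality is not optimal for nodes of large connectivity when $3<\gamma<4$, nor for the whole network when $\gamma$ is slightly above 3. On Barab\'asi-Albert networks the range increases linearly from $p=0$.
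\end{abstract}

\maketitle

Excitable units such as neurons are often coupled through networks whose connectivity is far from uniform. The standard description of this heterogeneity is the scale-free (SF) network, in which the probability that a node has $k$ links decays as $P(k)\sim k^{-\gamma}$ \cite{BA}. The few nodes with very many links can change the nature of a phase transition. For epidemics, heterogeneous mean-field theory predicts a vanishing threshold for $\gamma\le3$ and an order-parameter exponent $1/(\gamma-3)$ for $3<\gamma<4$ \cite{Pastor}. Percolation has the same exponent \cite{Cohen}. Such predictions need not survive an exact treatment. The contact process has no threshold even for $\gamma>3$ \cite{CD}, and waning immunity does not restore one \cite{He}.

For excitable networks a central quantity is the dynamic range, the interval of stimuli that the activity can distinguish. Kinouchi and Copelli \cite{KC} found that the stochastic Greenberg-Hastings cellular automaton (GHCA) \cite{GH} on random graphs has its largest range at the critical point, where $F\propto r^{1/2}$. Wu, Xu and Wang \cite{Wu} reported both properties on Barab\'asi-Albert (BA) and other SF networks and proposed that they are universal. They also found that the optimal range of a node grows with its connectivity. Copelli and Campos \cite{CC} found the same optimum. Larremore \emph{et al.} \cite{LSR,LSOR} extended these conclusions to general networks through the largest eigenvalue of the adjacency matrix, and Zhang \emph{et al.} \cite{ZP,Zhang} located the critical point with the non-backtracking matrix. These works rest on simulations and on treating neighbouring nodes, or incoming messages, as independent. On an undirected network independence fails, because waves that travel in opposite directions annihilate \cite{Gollo}.

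In this paper we solve the GHCA itself near its critical point, on sparse SF networks of arbitrary fixed mean degree. The threshold is the non-backtracking one, and the exponents are those that Refs.~\cite{Pastor,Cohen} suggest. To our knowledge neither had been proved for this model on SF networks, and the exact amplitudes are new. We then show that both of the supposedly universal properties fail for $3<\gamma<4$.

The state of node $v$ at time $t$ is $X_v(t)\in\{0,\dots,n-1\}$, with $n\ge3$. State 0 is rest and state 1 is a spike. A node that is not at rest advances by one state, modulo $n$. At each step, independently, every node is stimulated with probability $\lambda=1-e^{-r}$ and every directed link is \emph{open} with probability $p<1$. A resting node spikes at the next step if it is stimulated or has an open link from a spiking neighbour. For $r>0$ the chain on a finite graph has a unique stationary law.

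Our network is the configuration model: $N$ nodes receive independent numbers of half-edges with law $P$, and the half-edges are paired uniformly. We assume that $P$ is supported on $k\ge2$ and that $P(k)\simeq Ak^{-\gamma}$ with $\gamma>3$, $\gamma\neq4$. Here $\simeq$ means that the ratio tends to one. Put
\begin{equation}
a=\min(\gamma-3,1),\qquad \nu=\frac{\langle k(k-1)\rangle}{\kk},\qquad p_c=\frac1\nu,\qquad R=p\nu=1+\varepsilon .
\end{equation}
The average activity $F$ is the limit as $N\to\infty$ of the expected stationary fraction of spiking nodes. The activity $F^k$ is defined in the same way among nodes of connectivity $k$. The spontaneous activities $F_0$ and $F_0^k$ are their limits as $r\to0$. If a limit does not exist, any limit point may be taken, and our results hold for every choice.

The answer involves a process that describes one highly connected node. Such a node receives a Poisson stream of waves, but each of its own spikes travels outward and may annihilate later incoming waves. Let
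\begin{equation}
j(i)=\max\{0,\lceil (i+2-n)/2\rceil\},\qquad q_i=p_c^{\,j(i)},\qquad i\ge0 .
\end{equation}
At each step $s\in\mathbb Z$, let a Poisson number of waves with mean $u$ arrive. Each wave carries independent coins $c_i\in\{0,1\}$ with $\Pr(c_i=1)=q_i$. Define a spike train $\sigma$ by the rule
\begin{equation}\label{rule}
\sigma(s+1)=1\iff\text{some wave at step $s$ has } c_i\,\sigma(s-i)=0\text{ for all }i\ge0 .
\end{equation}
Given the past, a spike has probability $1-\exp\{-u\prod_i[1-q_i\sigma(s-i)]\}$. Treating neighbours as independent would amount to setting $q_i=0$ for $i\ge n-1$.

\medskip
\noindent\emph{Lemma 1.} Almost surely Eq.~(\ref{rule}) has exactly one solution. Its rate $f(u)=\Pr[\sigma(0)=1]$ satisfies $u-Cu^2\le f(u)\le u$ and $f(\infty)=1/n$. For $u<u'$ in a bounded interval, $c(u'-u)\le f(u')-f(u)\le u'-u$ with $c>0$.

\emph{Proof.} We use regeneration, as in Ref.~\cite{CFF}. Call $s_0$ a restart if no wave at a step $s\ge s_0$ has $c_i=1$ with $s-i\le s_0$. The number of offending waves is Poisson with mean at most $u\sum_i(i+1)q_i<\infty$. By ergodicity, restarts occur arbitrarily early. After a restart the waves determine $\sigma$, which gives existence and uniqueness. A union bound gives $(1-e^{-u})(1-u\sum_iq_i)\le f\le u$. At rest the product in the spike probability is at least $\prod_{i\ge n-1}(1-q_i)>0$, so $f(\infty)=1/n$.

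Now allow the intensity to depend on time. Compare two runs from an empty past whose intensities differ only at one step, where they are $u$ and $u'$. Drive both by the same uniform random numbers. Their spike counts obey $\mathcal N\le\mathcal N'\le\mathcal N+1$ at all times, by induction. Indeed, $q_i$ is nonincreasing. When $\mathcal N'=\mathcal N$, the spikes of the primed run are older, so it is at least as likely to spike. When $\mathcal N'=\mathcal N+1$, its last $\mathcal N$ spikes are more recent, so it is no more likely to spike.

The runs separate with probability between $c(u'-u)$ and $u'-u$. They then differ by exactly that one spike forever with probability at least $\prod_i\max(e^{-u'},1-u'q_i)>0$. Raising the intensity one step at a time, and dividing by the length of the run, proves the last claim. $\square$

\medskip
Our first result is the equation of state. Let $F_*$ be the positive root of
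\begin{equation}\label{eos}
r=B\,F_*^{\,1+a}-\frac{p-p_c}{\kk p_c^2}\,F_* ,
\end{equation}
where
\begin{equation}\label{B}
B=\begin{cases}
\displaystyle\frac{A}{\kk^{\gamma-1}}\int_0^\infty u^{1-\gamma}\,[u-f(u)]\,du, & 3<\gamma<4,\\[3mm]
\displaystyle\frac{\langle k(k-1)(k-2)\rangle}{\kk^3}\Big(n-\frac12+\frac{2p_c}{1-p_c}\Big), & \gamma>4 .
\end{cases}
\end{equation}
By Lemma 1, $0<B<\infty$.

\medskip
\noindent\emph{Theorem 1.} Fix $K>0$. As $r\to0$ and $p\to p_c$, uniformly in the region $p-p_c\ge-Kr^{a/(1+a)}$,
\begin{equation}\label{main}
F\simeq F_*,\qquad F^k=f\big(kF_*/\kk\big)+o(1)\quad\text{for }k\le K/F_* .
\end{equation}
For every $p<p_c$ and every $r$,
\begin{equation}\label{sub}
F\le\lambda+\frac{\kk p\lambda}{1-R}.
\end{equation}

The automaton is not monotone, so the usual coupling arguments do not apply. We instead derive an exact balance equation for a weighted activity, and evaluate its loss term using a mixing property of the graph. The constants $C$ and $\rho<1$ may change from line to line.

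\medskip
\emph{Step 1: the limiting tree.} Give each spike one \emph{cause}. It is the stimulus if there is one, and otherwise a uniformly chosen open link from a spiking neighbour. Mark the graph with the stationary trajectory for all $t\in\mathbb Z$, together with its noise and causes. Consider the empirical distribution of this marked graph as seen from a uniformly chosen node.

The configuration model converges locally to a Galton-Watson tree \cite{Hofstad}, and the marks lie in a compact space. Along subsequences the empirical distribution therefore converges in law to a random measure $\mu$. The activities $F$ and $F^k$ are averages over $\mu$ of the corresponding spike probabilities of the root. Almost every $\mu$ has three properties.

i) The root has connectivity law $P$. Every other node has an independent number $D$ of further neighbours, with $\Pr(D=k-1)=kP(k)/\kk$ and $\E D=\nu$.

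ii) The mass-transport principle holds: a sum over pairs of links may be averaged from either member of the pair \cite{AL}.

iii) The noise at steps $\ge t$, including the choice among causes, has its product law and is independent of $\cF_t$, the tree and the trajectory up to time $t$. This follows from a variance estimate on the finite graph, because two random nodes have disjoint neighbourhoods with probability tending to one.

Fix such a $\mu$. All estimates will be uniform in $\mu$. We do not assume that $\mu$ is invariant in time, so collective oscillations are allowed. Unless a root node is mentioned, $\E$ refers to the tree rooted at a directed link $e$, whose reverse is $\bar e$.

All paths are non-backtracking. Define
\[
(\mathcal A_\ell g)(e)=\nu^{-\ell}\sum_{e'\ \ell\text{ steps behind }e}g(e'),\qquad W^-_\ell=\mathcal A_\ell1,\qquad W_\ell^+(e)=W^-_\ell(\bar e).
\]
The $W_\ell^\pm$ are independent martingales of mean one. Their limits $W^\pm$ are positive, by the Kesten-Stigum theorem, and play the role of the leading non-backtracking eigenvectors \cite{BLM}.

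Fix $1<q<1+a$. Independent centred variables satisfy $\E|\sum Y_i|^q\le2\sum\E|Y_i|^q$ \cite{vBE}. Applied to the martingale increments, this gives $\|W^\pm_\ell-W^\pm\|_q\le C\rho^\ell$. Moreover, $\bar W^\pm=\sup_\ell W^\pm_\ell$ has every moment of order below $\gamma-2$, because $D$ does (see Ref.~\cite{BD} and use Doob's inequality).

\medskip
\emph{Step 2: mixing along paths.} We claim that for almost every $\mu$, and every function $g$ of the marked tree with values in $[0,1]$,
\begin{equation}\label{mix}
\E\big|\mathcal A_\ell g-W^-\,\E(gW^+)\big|\le C\rho^\ell ,
\end{equation}
where $C$ and $\rho$ depend only on $P$. The proof exposes two forests and then matches their boundaries, an idea used for random walks in Ref.~\cite{BHS}.

Return to the finite graph. Identify each directed link with the half-edge at its tail, so that $h\mapsto\bar h$ is a uniform pairing of the $H$ half-edges. Fix $\ell$ and a cutoff $k_{\max}$, and count only paths whose intermediate nodes have connectivity at most $k_{\max}$. Let $Z_S(h)$ be the number of such paths $h_0,\dots,h_\ell=h$ with $h_0\in S$. We show that for large $\ell$, with probability tending to one as $N\to\infty$,
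\begin{equation}\label{cut}
\Big|\sum_hZ_S(h)Z_{S'}(\bar h)-\frac1H\sum_hZ_S(h)\sum_hZ_{S'}(h)\Big|\le C\rho^\ell\nu^{2\ell}H
\end{equation}
for all sets $S,S'$ simultaneously, with constants independent of $k_{\max}$.

Colour the half-edges independently with $Q=\lceil\nu^{5\ell/4}\rceil$ equally likely colours. Split $S$ and $S'$ according to the colour classes $U_i$. For one pair $(i,j)$, reveal the partners of $h_0,\dots,h_{\ell-1}$ along every counted path that starts in $U_i\cup U_j$. The unrevealed half-edges, $H'$ in number, are still paired uniformly.

Call $h$ \emph{good} if it is unrevealed and is the end of exactly one of these paths. Let $Y$ and $Y'$ be the sets of good half-edges reached from $S\cap U_i$ and $S'\cap U_j$. By local convergence, with probability tending to one,
\[
|U_i|\le\frac{3H}{2Q},\qquad |Y|,|Y'|\le\frac{2\nu^\ell H}{Q},\qquad H'\ge(1-C\nu^{-\ell/4})H .
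\]

The number of $h\in Y$ with $\bar h\in Y'$ has conditional mean $|Y||Y'|/H'+O(1)$. Reveal the partners of $Y$ one at a time. Switching two pairs changes the count by at most 4, so by Azuma's inequality a deviation $\tau$ has probability at most $2\exp(-\tau^2/32|Y|)$. For $\tau=\nu^{15\ell/8}H/Q^2$ the exponent is at least $\nu^{\ell/4}H/(256Q)$. There are at most $2^{3H/Q}$ choices of $(Y,Y')$, so for large $\ell$ no such deviation occurs. Summing over the $Q^2$ pairs of colours, and replacing $H'$ by $H$, gives a total error $C\nu^{-\ell/8}\nu^{2\ell}H$.

We have discarded from both terms of Eq.~(\ref{cut}) the paths that end at half-edges that are not good. These contributions are largest when $S$ and $S'$ contain everything. They are then sums of bounded local functions, so they can be evaluated on the tree. There a path is discarded only if an additional half-edge of colour $i$ or $j$ lies within $\ell$ steps behind $h$ or $\bar h$. There are at most $C\nu^\ell(\bar W^-+\bar W^+)$ candidates. After division by $\nu^{2\ell}H$, each discarded contribution is thus asymptotically at most
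\[
C\,\E\big[\bar W^-\bar W^+\min\{1,\nu^{-\ell/4}(\bar W^-+\bar W^+)\}\big]\le C\nu^{-(q-1)\ell/4}.
\]
This proves Eq.~(\ref{cut}).

By bilinearity, Eq.~(\ref{cut}) extends from sets to functions with values in $[0,1]$. Apply it to a countable dense family of local functions of the marks. Let $N\to\infty$ and then $k_{\max}\to\infty$. Mass transport gives
\[
\big|\E(g'\mathcal A_{2\ell}g)-\E(gW_\ell^+)\,\E(g'W_\ell^-)\big|\le C\rho^\ell ,
\]
and by approximation this holds for all measurable $g,g'$ with values in $[0,1]$. Optimizing over $g'$ proves Eq.~(\ref{mix}) for even lengths. For odd lengths use $\mathcal A_1W^-=W^-$, the bound $\E|\mathcal A_1g|\le\E(W_1^+|g|)$ and H\"older's inequality. Bounded lengths are absorbed in $C$.

\medskip
\emph{Step 3: balance of the activity.} Put $\eta_e(t)=1$ if the tail of $e$ spikes at time $t$ with a cause other than $\bar e$, and $\eta_e(t)=0$ otherwise. If $e$ causes a spike at $t+1$, its head rests at $t$. Since $n\ge3$, the head did not spike at $t-1$, so $\eta_e(t)=1$. The chain of causes of any spike is therefore a path.

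Say that $e$ \emph{fails} at $t$ if $\eta_e(t)=1$ and $e$ is open at $t$, but $e$ does not cause a spike at $t+1$. Spikes of one node are at least $n$ steps apart. Hence an open link with $\eta_e(t)=1$ fails exactly when
\begin{equation}\label{fail}
\eta_{\bar e}(s)=1\quad\text{for some }s\in J_t=\{t-n+2,\dots,t+1\}.
\end{equation}

For a large cutoff $M\le\infty$, call a node with more than $M$ links a \emph{hub}. Put $\nu_M=\E(D;D<M)$. Define $V(e)$ like $W^+(e)$, but count only paths that pass through no hub and normalize by $\nu_M^\ell$. Then $V(e)=0$ if the head of $e$ is a hub. Otherwise $\nu_MV(e)$ is the sum of $V$ over the links that follow $e$. The estimate of Step 1 is uniform in $M$, so $\E V=1$, $\|V\|_q\le C$, and $\E|V-W^+|\to0$ as $M\to\infty$.

Define
\[
\Theta_M(t)=\E[\eta_e(t)V(e)],\qquad \Theta(t)=\Theta_\infty(t)=\E[\eta_e(t)W^+(e)] .
\]
Sort the spikes at $t+1$ by cause, and transport their weight back to the causing link. This gives the exact balance
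\begin{equation}\label{bal}
\Theta_M(t+1)=p\nu_M\Theta_M(t)+S_M+H_M-\Lambda_M ,
\end{equation}
where
\begin{align*}
S_M&=\lambda\,\E[V;\ \text{the tail of $e$ is not a hub and rests at }t],\\
H_M&=\E[\eta_e(t+1)V;\ \text{the tail of $e$ is a hub}],\\
\Lambda_M&=\nu_M\,\E[V;\ e\text{ fails at }t].
\end{align*}

To bound the loss $\Lambda_M$, we compare with waves that ignore refractoriness. A \emph{free path} from time $t_0$ to $(e,s)$ is a path $e_0,\dots,e_j=e$ in which $e_i$ is open at step $s-j+i$ for all $i<j$. We require either that $s-j=t_0$ and $\eta_{e_0}(t_0)=1$, or that $s-j>t_0$ and the tail of $e_0$ is stimulated at step $s-j-1$. If $\eta_e(s)=1$, its chain of causes gives a free path. With $\ell=s-t_0$, the mean number of free paths given $\cF_{t_0}$ is
\begin{equation}\label{m}
m_e(s)=R^\ell\mathcal A_\ell\eta(t_0)+\lambda\sum_{j<\ell}R^jW_j^- .
\end{equation}
For $R<1$, letting $\ell\to\infty$ gives $\E\eta_e\le\lambda/(1-R)$, which proves Eq.~(\ref{sub}). From now on $\lambda\to0$ and $\varepsilon\to0$.

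Let $\hat m_e(s)$ be Eq.~(\ref{m}) with $\mathcal A_\ell\eta(t_0)$ replaced by $\Theta(t_0)W^-$. It depends only on the tree behind $e$. It has mean $b$ and is at most $b\bar W^-$, where
\[
b=R^\ell\Theta(t_0)+\lambda\sum_{j<\ell}R^j .
\]
By Eq.~(\ref{mix}), $m_e-\hat m_e=R^\ell\bar W^-\zeta$ with $|\zeta|\le1$ and $\E|\zeta|\le C\rho^\ell$.

Each replacement of $m$ by $\hat m$ below produces errors of the form $\E(Z|\zeta|)$ or $\E[Z\min(1,\bar W^-|\zeta|)]$. Here $Z$ is a product of weights from the two sides of a link, and has a bounded moment of some order above one. By H\"older's inequality these errors are exponentially small in $\ell$. When $\ell$ is a large multiple of $\ln(1/\Theta)$, they are below any prescribed power of $\Theta$. We call them \emph{negligible}.

Given $\cF_{t_0}$, the free paths to $e$ and to $\bar e$ are independent. Let $b$ now be its maximum over $s\in J_t$. Equation~(\ref{fail}) gives, up to negligible errors,
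\[
\Lambda_M\le Cb\;\E\Big[V\min\Big\{1,\sum_{s\in J_t}\hat m_{\bar e}(s)\Big\}\Big].
\]
For $M=\infty$ we use $\min(1,y)\le y^{3a/4}$. For finite $M$, the numbers $w_j=\E(VW_j^+)$ obey $w_0=1$ and
\[
w_{j+1}=\frac{w_j}{\nu}+\frac{\E[D(D-1);D<M]}{\nu\nu_M}.
\]
Thus $w_j\le CM^{1-a}$ when $\gamma<4$. Up to negligible errors we conclude that
\begin{equation}\label{loss}
\Lambda_\infty\le Cb^{1+3a/4},\qquad \Lambda_M\le Cb^2M^{1-a}\quad(M<\infty,\ \gamma<4).
\end{equation}

\medskip
\emph{Step 4: the activity is small and varies slowly.} Fix a finite $M$. Near $p_c$ we have $p\nu_M<1$, and $H_M\le\Pr(D\ge M)$. Equation~(\ref{bal}) gives
\[
\sup_t\Theta(t)\le\E|V-W^+|+\frac{\lambda+\Pr(D\ge M)}{1-p\nu_M}.
\]
Since $\nu-\nu_M\ge M\Pr(D\ge M)$, the limit of the last term is at most $\nu/M$. As $M$ is arbitrary, $\sup_t\Theta=o(1)$.

Because $W^+>0$, it follows that $\E\eta_e=o(1)$. If the tail of $e$ spikes at $s$, then $\eta_e(s)=1$ or $\eta_{\bar e}(s-1)=1$. The tail therefore rests with probability $1-o(1)$. Hence $S_M\simeq\lambda$ when $M\to\infty$ or $M=\infty$. In particular, $\Theta(t)\ge\lambda/2$ for all $t$.

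Next we exclude a sudden collapse of the activity. Put $\Psi(t)=\sup_{j\ge0}e^{-\delta j}\Theta(t-j)$. Take $t_0=t-n-\ell$ with $\ell=\lceil K_0\ln(1/\Psi(t))\rceil$. Then $b\le C\ell e^{2\delta\ell}\Psi(t)$ once $R\le e^\delta$. Choose first $K_0$ large and then $\delta$ small. Equation~(\ref{loss}) gives $\Lambda_\infty\le\Psi(t)^{1+a/2}$.

If $\Psi(t)=\Theta(t)$, Eq.~(\ref{bal}) now gives $\Theta(t+1)\ge e^{-\delta}\Theta(t)$, so $\Psi(t+1)=\Theta(t+1)$. If $\Psi>\Theta$ at some time, the same must therefore hold at all earlier times. But then $\Psi$ grows by a factor $e^\delta$ at every backward step, which contradicts $\Psi\le1$. Hence $\Psi=\Theta$, and
\begin{equation}\label{rough}
R\Theta(t)+\lambda/2-\Theta(t)^{1+a/2}\le\Theta(t+1)\le R\Theta(t)+\lambda .
\end{equation}

For $\Theta_-=\inf_t\Theta(t)>0$ this implies $\lambda/2+\varepsilon\Theta_-\le\Theta_-^{1+a/2}$. In the region of Theorem 1 we also have $\varepsilon\ge-C\lambda^{a/(1+a)}$. Together these give $\lambda\le C\Theta_-^{1+a/2}$ and $|\varepsilon|\le C\Theta_-^{a/2}$. So $\Theta(t+1)/\Theta(t)=1+O(\Theta(t)^{a/2})$. On any window of $O(\ln(1/\Theta))$ steps we thus have
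\begin{equation}\label{slow}
\Theta(s)\simeq\Theta,\qquad R^\ell\simeq1,\qquad\lambda\ell=o(\Theta),\qquad b\simeq\Theta ,
\end{equation}
uniformly in $t$, where $\Theta$ stands for $\Theta(t)$.

There are two consequences. First, $|\Theta_M-\Theta|\le\E(m_e|V-W^+|)=o(\Theta)$ as $M\to\infty$.

Second, the variable $d=m_e(t)-\E[\eta_e(t)|\cF_{t_0}]$ is nonnegative, and $\E(dW^+)=o(\Theta)$. For each $w>0$ this gives $\E d\le o(\Theta)/w+C\Theta\Pr(W^+<w)$. Hence $\E\eta_e\simeq\Theta$. A failure has probability $O(\Theta^2)$, by Eq.~(\ref{fail}) and the free-path bound. Sorting the spikes of the root by cause, we find
\begin{equation}\label{FT}
\Pr(\text{the root spikes at }t+1)\simeq\kk p_c\,\Theta(t).
\end{equation}

\medskip
\emph{Step 5: incoming waves travel undisturbed.} Let $L$ be a large multiple of $\ln(1/\Theta)$. Put $t_0=t-L$, $t_1=t-3L$ and $I=[t-2L,t+1]$. Let $s\le t+1$ be within a bounded distance of $t$.

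An \emph{approach} to $(e,s)$ is a free path that starts from a link with $\eta(t_0)=1$. Write its nodes as $v_\ell,\dots,v_1,v_0$, with $e=(v_1\to v_0)$. If it is not blocked, $v_j$ spikes at time $s+1-j$ for $j\ge1$. Given $\cF_{t_0}$, the mean number of approaches is $[1+o(1)]\Theta W^-$, up to a negligible error. The other free paths from $t_0$, which start at a stimulus, have mean number $o(\Theta)\bar W^-$.

Call an approach \emph{clean} if the following two conditions hold during $I$.

(a) None of $v_1,\dots,v_{\ell-1}$ is stimulated, or is entered from the side through an open link by a free path from time $t_1$.

(b) The links of the approach other than $e$ contain no run of $\lfloor L/4\rfloor$ consecutive links open at consecutive steps, in either direction, apart from the approach itself.

Every approach extends backward to a free path from time $t_1$. An entry at $v_j$ as in (a) is independent of that path, and creates another free path to $e'=(v_j\to v_{j-1})$. Let $m$ now refer to time $t_1$. Given $\cF_{t_1}$, the mean number of unclean approaches is at most
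\[
CL^2p^{L/4}m_e(s)+\sum_{j=1}^{\ell-1}\ \sum_{e'\ j-1\text{ steps behind }e}p^{\,j-1}m_{e'}(s+1-j)\min\Big\{1,\sum_{s'\in I}m_{e'}(s'+1)\Big\}.
\]
Replace $m$ by $\hat m$. Up to a negligible error, the result is a function of the tree behind $e$, with mean
\begin{equation}\label{unclean}
O\big(\Theta L^2p^{L/4}+\Theta L(L\Theta)^{a/2}\big)=o(\Theta).
\end{equation}

Clean approaches have a simple structure. Two different approaches to the same link, at the same or nearby times, are both unclean. They violate (a) if they branch apart and (b) if they do not.

On a clean approach, every spike of $v_1,\dots,v_{\ell-1}$ from time $t_0-n$ onward descends along the path from $v_\ell$ or from $v_0$. Other waves from $v_\ell$ run at least $n$ steps ahead of or behind the approach, so they cannot block it. By (b) they die within $L/4$ links. Waves from $v_0$ die within $L/4+1$ links, so these two kinds never meet. Only the waves sent out by $v_0$ can therefore stop the approach.

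\medskip
\emph{Step 6: the response of a node with $k$ links.} We show that, uniformly in $t$ and in $k\le C/\Theta$,
\begin{equation}\label{hub}
\Pr(\text{the root spikes at }t+1\mid\text{it has $k$ links})=f(kp_c\Theta)+o(1).
\end{equation}
We may assume that $kp_c\Theta\to u$. The conditioning has probability at least $c\,\Theta^\gamma$, so negligible errors remain negligible. Let $\sigma$ be the spike train of the root $v_0$, and fix a bounded window of steps ending at $t$.

Call an approach to the root at step $s$ an \emph{arrival} if its last link is open at $s$. By Eq.~(\ref{unclean}), the expected number of unclean arrivals tends to zero. So does the expected number of stimuli at the root, or of free paths to it that start at a stimulus.

Attach coins to each arrival. For $i\le3L/4$, put $c_i=1$ if the links $v_{l-1}\to v_l$ are open at steps $s-i+l-1$ for $1\le l\le j(i)$. Put $c_i=0$ for larger $i$. The coins use distinct noise variables after $t_0$. They are independent of one another and of the arrival, and $c_i=1$ has probability $p^{j(i)}$.

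We check that a clean arrival is stopped exactly when $c_i\sigma(s-i)=1$ for some $i$. For $i\le n-2$ this says that the root is not at rest. For $i\ge n-1$, the wave sent out at time $s-i$ would make $v_j$ spike at time $s-i+j$. It can interfere with the spike due at $s+1-j$ only if $i+1-2j\le n-1$, that is, only if $j\ge j(i)$. This requires $c_i=1$.

Conversely, suppose that $c_i\sigma(s-i)=1$. Outgoing waves are at least $n$ steps apart and do not block each other. The outgoing wave therefore reaches $v_j$, with $j=j(i)$, before the arrival does. At time $s-j$ that node is in state $1+i-2j\in\{n-2,n-1\}$, and the arrival dies. Thus $\sigma$ obeys Eq.~(\ref{rule}) on the window with probability tending to one.

Given $\cF_{t_0}$, the $k$ branches of the root produce their arrivals independently. By the law of large numbers for $W^-$, the conditional means at each step sum to $u+o(1)$ in probability, and their maximum tends to zero. Two arrivals in one branch are both unclean. The Poisson limit theorem shows that the arrivals and their coins converge to the waves of Lemma 1. Since $\sum_iq_i<\infty$, coins of large index are uniformly unlikely to matter. Any joint limit of the waves and of $\sigma$ therefore obeys Eq.~(\ref{rule}) at all steps up to $t$. The uniqueness in Lemma 1 proves Eq.~(\ref{hub}).

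\medskip
\emph{Step 7: the loss for $\gamma>4$.} By Eq.~(\ref{fail}), a failure of $e=(v\to w)$ needs free paths to $(e,t)$ and to $(\bar e,s)$ for some $s\in J_t$. For each $s$, the mean number of such pairs given $\cF_{t_0}$, divided by $\Theta^2$, tends in probability to $W^-W^+$. The bound in Step 5 uses only the noise behind the link concerned, so it applies independently to the two sides. Pairs other than two clean approaches thus contribute $o(\Theta^2)$ in probability.

For a clean pair the outcome is decided on the link itself, and the probability of failure is as follows.
\begin{itemize}
\item For $s=t+1$ it is $p/2$: the link must be open and lose the tie at $w$.
\item For $s=t$ it is $p$.
\item For $s=t-1$ it is $p(1-p/2)$: the opposite wave must not be the cause of the spike of $v$.
\item For each of the $n-3$ earlier values it is $p(1-p)$: the opposite wave must not cross to $v$.
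\end{itemize}
The sum is $p[n-\frac12-(n-\frac52)p]$.

Up to negligible errors, $W^+\Pr(e\text{ fails}|\cF_{t_0})/\Theta^2$ is at most $C\bar W^-(\bar W^+)^2$, which is integrable for $\gamma>4$. Also $\E(W^+)^2=\E[D(D-1)]/(\nu^2-\nu)$. Dominated convergence gives
\begin{equation}\label{pair}
\Lambda_\infty\simeq\Big[n-\tfrac12-\big(n-\tfrac52\big)p_c\Big]\E(W^+)^2\,\Theta^2=B(\kk p_c\Theta)^2 .
\end{equation}

\medskip
\emph{Step 8: closing the equation.} Put $\beta=B(\kk p_c)^{1+a}$. Let $\theta$ be the positive root of $\lambda+\varepsilon\theta=\beta\theta^{1+a}$, so that $F_*\simeq\kk p_c\theta$. Let $\Theta_+=\sup_t\Theta(t)$. We show that $\Theta_\pm\simeq\theta$.

Consider first $\gamma<4$. Fix $y>0$ and take $M=\lfloor y/(p_c\Theta_\pm)\rfloor$. Choose $t$ so that $\Theta_M(t+1)$ is within $\Theta_\pm^3$ of its supremum, for the upper sign, or of its infimum, for the lower sign. By Step 4, $\Theta(t)\simeq\Theta_M(t)\simeq\Theta_\pm$. By the choice of $t$,
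\begin{equation}\label{ext}
\pm[\Theta_M(t+1)-\Theta_M(t)]\ge-\Theta_\pm^3 .
\end{equation}

The $k$ weights $V$ leaving a hub are independent and bounded in $L^q$. Their sum, with any one term omitted, is $k+o(k)$ in $L^1$. Hence $H_M$ is the sum over $k>M$ of $kP(k)/\kk$ times the probability in Eq.~(\ref{hub}), up to $o(\Theta^{1+a})$. The terms with $k>C/\Theta$ contribute $O((\Theta/C)^{1+a})$, and $C$ is arbitrary. Combining this with $\nu-\nu_M=\sum_{k>M}k(k-1)P(k)/\kk$ gives
\[
p(\nu-\nu_M)\Theta_M-H_M\simeq\frac{A}{\kk}(p_c\Theta)^{1+a}\int_y^\infty u^{1-\gamma}[u-f(u)]\,du .
\]
The omitted part of the integral is $O(y^{1-a})$ by Lemma 1. Also $\Lambda_M=O(y^{1-a}\Theta^{1+a})$ by Eq.~(\ref{loss}). Insert these estimates into Eqs.~(\ref{bal}) and (\ref{ext}), and then let $y\to0$. We obtain
\begin{equation}\label{close}
\pm\big[\lambda/\Theta_\pm+\varepsilon-\beta\Theta_\pm^a\big]\ge-o\big(\lambda/\Theta_\pm+|\varepsilon|+\Theta_\pm^a\big).
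\end{equation}
For $\gamma>4$ the same inequality follows from $M=\infty$ and Eq.~(\ref{pair}).

The bracket equals $\lambda(1/\Theta_\pm-1/\theta)+\beta(\theta^a-\Theta_\pm^a)$, whose two terms have the same sign. Moreover $|\varepsilon|\le\lambda/\theta+\beta\theta^a$. So Eq.~(\ref{close}) excludes both $\Theta_+\ge(1+\kappa)\theta$ and $\Theta_-\le(1-\kappa)\theta$, for any fixed $\kappa>0$. Thus $\Theta(t)\simeq\theta$ uniformly in $t$ and $\mu$. Equations~(\ref{FT}) and (\ref{hub}) now give Eq.~(\ref{main}). This completes the proof of Theorem 1. $\square$

\medskip
Two special cases give the critical exponents.

i) Vanishing stimulus. We have $F_0=0$ for $p\le p_c$, and
\begin{equation}
F_0\simeq\Big(\frac{p-p_c}{B\kk p_c^2}\Big)^{1/a}\qquad\text{as }p\downarrow p_c .
\end{equation}
So $p_c$ is indeed the critical point.

ii) Critical coupling. At $p=p_c$,
\begin{equation}
F\simeq(r/B)^\alpha,\qquad \alpha=\begin{cases}1/(\gamma-2),&3<\gamma<4,\\ 1/2,&\gamma>4.\end{cases}
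\end{equation}
Stevens-Hill exponents between $1/2$ and $1$ thus occur at criticality in the infinite network.

We now turn to the dynamic range. The saturated activity is $1/n$. For $0<x<1$ define
\[
r_x=\inf\{r:F\ge F_0+x(1/n-F_0)\},
\]
and for $x<1/2$ put $\Delta_x(p)=10\log_{10}(r_{1-x}/r_x)$. The usual range \cite{KC,Wu} is $\Delta=\Delta_{0.1}$. The analytical treatment of Ref.~\cite{LSOR} also takes the lower threshold to be small.

\medskip
\noindent\emph{Theorem 2.} As $x\to0$, $\sup_{p\le p_c}\Delta_x(p)=\Delta_x(p_c)+o(1)$. For fixed $z\ge0$ and $p-p_c=B\kk p_c^2(zx/n)^a$,
\begin{equation}\label{gain}
\Delta_x(p)-\Delta_x(p_c)\longrightarrow G(z)=-10\log_{10}\big\{(1+z)\,[(1+z)^a-z^a]\big\}.
\end{equation}

\emph{Proof.} In the stationary state, a node that spikes with probability $F_v$ rests with probability $1-(n-1)F_v\ge1/n$. The probability that it rests and receives no input is $1-nF_v$. Hence
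\[
e^{-r}\langle(1-p)^k\rangle/n\le1-nF\le e^{-r}.
\]
For all the couplings considered, this gives $r_{1-x}=\ln(1/x)+O(1)$. The upper threshold therefore does not affect the limits.

For the stated $p$, case i) gives $F_0=[z+o(1)]x/n$. The lower threshold is then $F\simeq(1+z)x/n$. Inverting Eq.~(\ref{eos}) gives
\[
r_x\simeq B(x/n)^{1+a}(1+z)[(1+z)^a-z^a],
\]
which proves Eq.~(\ref{gain}).

Finally let $p\le p_c$ and $r\le(1-\kappa)B(x/n)^{1+a}$. In the region of Theorem 1, $F\le[1+o(1)](r/B)^{1/(1+a)}<x/n$. Outside it, Eq.~(\ref{sub}) gives $F\le r+Cr^{1/(1+a)}/K<x/n$ for large $K$. So $r_x(p)\ge[1-o(1)]\,r_x(p_c)$. $\square$

\medskip
For $\gamma>4$ we have $G(z)=-10\log_{10}(1+z)$, and the critical point is the best coupling in this window. For $3<\gamma<4$, however, $G(z)\simeq10z^a/\ln10>0$ at small $z$. For all small $x$, some supercritical coupling then beats every coupling $p\le p_c$.

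The shift of the coupling is of order $x^{\gamma-3}$, but the gain $\max_zG(z)$ does not vanish with $x$. It depends on $\gamma$ alone, and not on $n$ or on the rest of $P(k)$. For $\gamma=7/2$ it equals $10\log_{10}(3\sqrt3/4)\approx1.14$ dB, attained at $z=1/3$. In general it is at least $G(1)=-10\log_{10}[2(2^{\gamma-3}-1)]$. This exceeds $8.4$ dB at $\gamma=3.1$ and diverges as $\gamma\to3$.

The usual argument for a critical optimum \cite{KC,Wu} is that spontaneous activity masks weak stimuli as soon as $p>p_c$. For $\gamma<4$ the masking activity grows only as $(p-p_c)^{1/(\gamma-3)}$. The amplification grows linearly in $p-p_c$, so it initially wins.

For nodes with given connectivity the effect appears with the usual thresholds. Let $\Delta^k(p)$ be the 10\%--90\% range of $F^k$. For $u_0\ge0$, Lemma 1 defines $u_x>u_0$ uniquely by $f(u_x)=f(u_0)+x[1/n-f(u_0)]$.

\medskip
\noindent\emph{Theorem 3.} Fix $u_0\ge0$ and let $p_k-p_c=B\kk p_c^2(u_0\kk/k)^a$. As $k\to\infty$,
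\begin{equation}\label{hubrange}
\Delta^k(p_k)\longrightarrow\Gamma(u_0)=10\log_{10}\frac{u_{0.9}\,(u_{0.9}^a-u_0^a)}{u_{0.1}\,(u_{0.1}^a-u_0^a)} .
\end{equation}
If $3<\gamma<4$, then $\Gamma(u_0)>\Gamma(0)$ for all small $u_0>0$. Hence $\Delta^k(p_k)>\Delta^k(p_c)$ for all large $k$.

\emph{Proof.} Put $u=kF_*/\kk$. Equation~(\ref{eos}) becomes $r=B(\kk/k)^{1+a}u(u^a-u_0^a)$. By Theorem 1, $F^k=f(u)+o(1)$ uniformly for bounded $u$, and in particular $F_0^k\to f(u_0)$. Since $f$ is continuous and strictly increasing, Eq.~(\ref{hubrange}) follows.

By the two-sided Lipschitz bound of Lemma 1, $u_x$ moves by only $O(u_0)$ as $u_0$ leaves zero. For $a<1$ this gives
\[
\Gamma(u_0)-\Gamma(0)\simeq\frac{10}{\ln10}\,\big(u_{0.1}^{-a}-u_{0.9}^{-a}\big)\,u_0^a>0 .\qquad\square
\]

\medskip
At criticality, the growth of the range with $k$ seen in Ref.~\cite{Wu} therefore saturates on these networks. The limit is $\Gamma(0)=(10/\alpha)\log_{10}(u_{0.9}/u_{0.1})$. The connectivity of a hub can instead be read from the position of its response curve, since both thresholds scale as $k^{-1/\alpha}$.

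Finally we consider the usual range $\Delta$ of the whole network at weak coupling. This needs no assumption on correlations or on $\gamma$, so it covers the BA graph.

\medskip
\noindent\emph{Theorem 4.} Take any sequence of graphs whose connectivity distribution and mean connectivity converge to $P$ and $\kk\in(0,\infty)$, with a vanishing fraction of self-loops. Put $\omega(p)=\langle k\min(1,pk)\rangle$, which tends to zero with $p$. Then
\begin{equation}\label{weak}
\Delta(p)=\Delta(0)+\kappa_n\kk\,p+O\big(p\,\omega(p)\big),\qquad
\kappa_n=\frac{10}{n\ln10}\Big(\frac{0.1}{r_{0.1}}-\frac{0.9}{r_{0.9}}\Big)>0 .
\end{equation}
Here $r_{0.1}$ and $r_{0.9}$ refer to $p=0$. The error constant depends only on $n$ and on an upper bound for $\kk$.

\emph{Proof.} The uncoupled response is $\phi(r)=\lambda/[1+(n-1)\lambda]$. Let $r$ be bounded, and let $k_v$ be the connectivity of $v$. Stationarity and inclusion-exclusion give
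\[
F_v=\lambda[1-(n-1)F_v]+(1-\lambda)\,p\sum_{w\sim v}\Pr(X_v=0,X_w=1)+O\big(pk_v\min(1,pk_v)\big).
\]

Drive an uncoupled copy of each node by the same stimuli. Any $n-1$ steps without input bring a node to rest. So $X_v$ agrees with its copy unless a link into $v$ has been open since the start of the last block of $n-1$ steps without a stimulus. That time has bounded mean, so disagreement has probability $O(\min(1,pk_v))$.

The copies are independent. We may thus replace $\Pr(X_v=0,X_w=1)$ by $\phi[1-(n-1)\phi]$, at an average cost $O(p\omega)$. Averaging over $v$ yields
\[
F=\phi+p\kk\,\phi\,\frac{d\phi}{dr}+O(p\omega).
\]
Hence $F_0=O(p\omega)$ and $r_x(p)=r_x(0)-p\kk x/n+O(p\omega)$, which gives Eq.~(\ref{weak}). The constant $\kappa_n$ is positive because $\phi$ is strictly concave and $\phi(0)=0$. $\square$

\medskip
For the BA graph with $n=5$, the case studied in Ref.~\cite{Wu}, the range rises from $16.7$ dB with slope $3.19\kk$ dB, up to an error $O(p^2\ln(1/p))$. The spectral criteria \cite{LSR,ZP} place the critical point of the infinite BA graph at $p=0$. There the range has a local minimum. This does not contradict simulations at fixed $N$, where the apparent threshold is positive.

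Theorem 4 also applies to the configuration model with $P(k)\propto k^{-\gamma}$ for $k\ge m\ge2$. For $3<\gamma<4$ we have $\omega=O(\sqrt p)$ uniformly, while $p_c\to0$ as $\gamma\downarrow3$. Fix a small $p_1>0$. For all $\gamma$ close enough to 3, Eq.~(\ref{weak}) gives $\Delta(p_1)>\sup_{p\le p_c}\Delta(p)$. So for these networks the usual range of the whole network is larger in the supercritical phase.

In summary, we have derived the near-critical equation of state of the GHCA on sparse undirected SF networks without approximation. It includes the annihilation between incoming and outgoing waves. For $\gamma>4$ it confirms the exponent $1/2$ and, in the scaling window, the critical optimum. For $3<\gamma<4$ the exponent is $1/(\gamma-2)$, and a supercritical coupling outperforms the critical one by the universal amount in Eq.~(\ref{gain}).

We have not treated $\gamma=4$, located the global maximum of the range over all $p$, or proved that $F_0>0$ for every $p>0$ when $\gamma\le3$. Whether the 10\%--90\% range of the whole network peaks above $p_c$ for every $3<\gamma<4$ also remains open.

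\begin{thebibliography}{99}
\bibitem{BA} A.-L. Barab\'asi and R. Albert, Science \textbf{286}, 509 (1999).
\bibitem{Pastor} R. Pastor-Satorras and A. Vespignani, Phys. Rev. E \textbf{63}, 066117 (2001).
\bibitem{Cohen} R. Cohen, D. ben-Avraham, and S. Havlin, Phys. Rev. E \textbf{66}, 036113 (2002).
\bibitem{CD} S. Chatterjee and R. Durrett, Ann. Probab. \textbf{37}, 2332 (2009).
\bibitem{He} Z. He, S. Dhara, and D. Mukherjee, arXiv:2604.24684.
\bibitem{KC} O. Kinouchi and M. Copelli, Nature Phys. \textbf{2}, 348 (2006).
\bibitem{GH} J. M. Greenberg and S. P. Hastings, SIAM J. Appl. Math. \textbf{34}, 515 (1978).
\bibitem{Wu} A.-C. Wu, X.-J. Xu, and Y.-H. Wang, Phys. Rev. E \textbf{75}, 032901 (2007); arXiv:cond-mat/0701248.
\bibitem{CC} M. Copelli and P. R. A. Campos, Eur. Phys. J. B \textbf{56}, 273 (2007).
\bibitem{LSR} D. B. Larremore, W. L. Shew, and J. G. Restrepo, Phys. Rev. Lett. \textbf{106}, 058101 (2011).
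\bibitem{LSOR} D. B. Larremore, W. L. Shew, E. Ott, and J. G. Restrepo, Chaos \textbf{21}, 025117 (2011).
\bibitem{ZP} R. Zhang and S. Pei, Chaos \textbf{28}, 013103 (2018).
\bibitem{Zhang} R. Zhang \emph{et al.}, \emph{Backtracking activation impacts the criticality of excitable networks}, arXiv:1911.06113.
\bibitem{Gollo} L. L. Gollo, O. Kinouchi, and M. Copelli, PLoS Comput. Biol. \textbf{5}, e1000402 (2009).
\bibitem{CFF} F. Comets, R. Fern\'andez, and P. A. Ferrari, Ann. Appl. Probab. \textbf{12}, 921 (2002).
\bibitem{Hofstad} R. van der Hofstad, \emph{Random Graphs and Complex Networks}, Vol. 2 (Cambridge University Press, 2024), Chap. 4.
\bibitem{AL} D. Aldous and R. Lyons, Electron. J. Probab. \textbf{12}, 1454 (2007).
\bibitem{BLM} C. Bordenave, M. Lelarge, and L. Massouli\'e, Ann. Probab. \textbf{46}, 1 (2018).
\bibitem{vBE} B. von Bahr and C.-G. Esseen, Ann. Math. Statist. \textbf{36}, 299 (1965).
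\bibitem{BD} N. H. Bingham and R. A. Doney, Adv. Appl. Probab. \textbf{6}, 711 (1974).
\bibitem{BHS} A. Ben-Hamou and J. Salez, Ann. Probab. \textbf{45}, 1752 (2017).
\end{thebibliography}

\end{document}
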